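\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{namedtheorem}{Comparison of self-intersection numbers}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ta}{\widetilde{\alpha}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Self-intersection of length-equivalent curves]{Hyperbolic length determines self-intersection up to a universal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
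Two closed curves on a surface are length equivalent if they have the same length in every hyperbolic metric. Humphries conjectured that such curves have the same self-intersection number, and Chas found a counterexample. We prove that the two numbers always agree up to a multiplicative constant, which does not depend on the surface.
\end{abstract}
\maketitle

\section{Introduction}

In 1980 Randol \cite{Ran} deduced from trace identities of Horowitz \cite{Hor} that a surface of negative Euler characteristic carries arbitrarily large families of distinct closed curves that have the same length in every hyperbolic metric. Such curves are called \emph{length equivalent}. No topological description of this relation is known. A first step is to ask which topological invariants two such curves must share.

The most basic invariant of a closed curve $x$ is its self-intersection number $SL(x)$. Humphries \cite{Hum} conjectured that equivalent curves have the same self-intersection number, and Chas \cite{Chas} showed that they need not. This left open how far apart the two numbers can be. We show that the conjecture is correct up to a bounded factor.

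\begin{namedtheorem}
There is an absolute constant $C$ with the following property. If $x$ and $y$ are length-equivalent non-power closed curves on a compact orientable surface of negative Euler characteristic, then
$$SL(y)\le C\cdot SL(x).$$
\end{namedtheorem}

In particular, this applies to two words of a free group with the same trace in every representation to $\mathrm{SL}(2,\mathbb C)$, drawn on any compact orientable surface with that fundamental group. The example of Chas shows that $C\ge 19/15$. We do not compute a value of $C$.

\begin{remark}
Our metrics have geodesic boundary of arbitrary length. If only cusped metrics are tested, the statement is false. Let $a,b$ be loops around two cusps such that $ab^{-1}$ is a figure eight. Then $a^nb^{-m}$ has trace $2+nmc$, where $c$ depends only on the metric, and it has $n+m-1$ self-intersections. Now compare $(n,m)=(N^2,1)$ with $(n,m)=(N,N)$.
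\end{remark}

We count the crossings of $y$ in a metric in which $x$ is almost as short as possible. In such a metric, a definite proportion of the pairs of nearby strands of $x$ must cross. This bounds the $L^2$ norm of the density of $x$ in terms of $SL(x)$. The length functions of $x$ and $y$ have the same Hessian, and this transfers the bound to $y$ on most of the thick part of the surface.

The Hessian does not see enough inside the collars of short geodesics, nor inside pairs of pants with three short boundary curves. There we use exact invariants. We degenerate the metric so that the curve becomes a right-angled zigzag with long edges. The hyperbolic cosine of half its length then factors, asymptotically, with one factor for each turn. From the factors we read how the curve winds around each short geodesic.

\subsection{History of length equivalence}

Horowitz \cite{Hor} constructed non-conjugate words with equal traces. He also proved that the trace of a word determines the absolute values of the exponents of its syllables. Lemma~\ref{lem:winding} is an analogue of that theorem for an arbitrary simple closed curve on a surface.

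Leininger \cite{Lei} proved that length equivalence is the same as equality of squared traces, and that length-equivalent curves have the same intersection number with every simple closed curve. In particular, one is simple if and only if the other is. Anderson \cite{And} surveys the constructions and questions in the subject.

Chas \cite{Chas} found by computer two trace-equivalent words of length $16$. Their self-intersection numbers are $15$ and $19$ on the pair of pants, and $34$ and $32$ on the one-holed torus.

\subsection{Relation between length and self-intersection}

Aougab, Gaster, Patel and Sapir \cite{AGPS} proved that a curve with $k$ self-intersections has length at most $C_\Sigma\sqrt k$ in some metric of injectivity radius at least $1/(2\sqrt k)$, where $C_\Sigma$ depends on the surface. Cutting an equivalent curve into segments shorter than the injectivity radius gives $SL(y)\le C'_\Sigma\, SL(x)^2$. We know of no earlier linear bound, even on a fixed surface.

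The description of crossings in a collar by twisting numbers, which we use in Lemma~\ref{lem:collar}, goes back to Sapir \cite{Sap}; see also \cite{AGPS}. Length-minimizing metrics were used to study geodesic currents in \cite{HS,Sap2}.

Our analytic tools are Riera's formula \cite{Rie} for the Weil--Petersson product of gradients of lengths, and the estimates of Wolpert \cite{Wolp} and Wolf \cite{Wolf} for the Hessian of length.

\section{Curves, lengths and self-intersection numbers}

Let $\Sigma$ be a compact orientable surface of negative Euler characteristic. A \emph{curve} is a free homotopy class of undirected closed curves that is neither trivial nor a proper power. Given a hyperbolic metric, we identify a curve $z$ with its closed geodesic and denote its length by $\ell_z$. A \emph{lift} of $z$ is a complete geodesic of the hyperbolic plane $\H$ that projects to $z$.

The number $SL(z)$ is the smallest number of double points of a representative of $z$. It equals the number of orbits, under the covering group $\Gamma$, of unordered pairs of crossing lifts \cite{FHS}. Self-intersection points are always counted with this multiplicity. The geometric intersection number of two curves is denoted by $i(z,z')$.

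We write $A\lesssim B$ if $A\le cB$ for an absolute constant $c$. The symbols $O(\cdot)$ and $\asymp$ and the word ``bounded'' also refer to absolute constants. In a limit, $A\sim B$ means that $A/B\to1$.

We make two reductions. First, glue a one-holed torus to each boundary component of $\Sigma$. This changes no self-intersection number, and length-equivalent curves remain so. Second, if $x$ is simple then there are metrics in which $x$, and hence $y$, is arbitrarily short, so $y$ is simple too. If $y$ is simple there is nothing to prove. Thus, from now on:

\smallskip
\emph{$\Sigma$ is closed, $x$ and $y$ are length-equivalent non-simple curves, and $z$ denotes either of them.}

\section{Zigzags of geodesic segments}

\subsection{The weight of a zigzag}

A \emph{zigzag} is a path in $\H$ made of geodesic segments, called alternately \emph{edges} and \emph{steps}, in which each step lies on a line perpendicular to the two adjacent edges. An edge of length $D$ has \emph{weight} $e^{D/2}$. A step of length $s$ has weight $\cosh(s/2)$ if the adjacent edges lie on opposite sides of its line, and weight $\sinh(s/2)$ if they lie on the same side. In the first case we allow $s=0$.

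A family of zigzags with a fixed pattern of turns is \emph{stretched} if the length of every edge tends to infinity and the weight of every step tends to a positive finite limit.

Identify the unit tangent bundle of $\H$ with $\mathrm{PSL}(2,\R)$. Moving along an edge multiplies a tangent vector on the right by $A(D)$. Moving across a step multiplies it by $B(\pm s)$ or by $B(\pm s)J$, where
$$A(D)=\begin{pmatrix}e^{D/2}&0\\0&e^{-D/2}\end{pmatrix},\quad
B(s)=\begin{pmatrix}\cosh\frac s2&\sinh\frac s2\\ \sinh\frac s2&\cosh\frac s2\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

\begin{lemma}\label{lem:zigzag}
In a stretched family the following hold.
\begin{enumerate}
\item The matrix of a finite zigzag that begins and ends with a step has upper left entry $\sim\pm\mathrm w$, where $\mathrm w$ is the product of its weights. The other entries, divided by $\mathrm w$, stay finite in the limit.
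\item If a zigzag is periodic, and its period has translation length $\ell$, then $2\cosh(\ell/2)$ is asymptotic to the product of the weights in one period. In the frame at the start of an edge, the attracting fixed point tends to the line spanned by $(1,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The upper left entry of the matrix of a step is its weight, up to sign. Also $e^{-D/2}A(D)$ tends to $I_1=\mathrm{diag}(1,0)$, and $I_1MI_1=M_{11}I_1$ for every matrix $M$. This gives (1). In (2), the matrix of a period divided by the product of its weights tends to a rank one matrix of trace $\pm1$ with image spanned by $(1,0)$.
\end{proof}

\subsection{The product of the arcs of a curve}

Let $\cM$ be a union of disjoint simple closed geodesics. If $z$ crosses $\cM$, it is cut into $a=i(z,\cM)$ arcs. Each arc is homotopic, with endpoints sliding on $\cM$, to a unique geodesic arc perpendicular to $\cM$ at both ends. Let $d_1,\dots,d_a$ be the lengths of these perpendicular arcs, and set
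$$\Pi(z)=\prod_{j=1}^a\cosh^2(d_j/2).$$
If $z$ is disjoint from $\cM$, set $\Pi(z)=4\cosh^2(\ell_z/2)$. In both cases $\Pi(z)=\prod_Y\Pi_Y(z)$, where $Y$ runs over the components of $\Sigma$ cut along $\cM$, and $\Pi_Y(z)$ depends only on the metric of $Y$.

\begin{lemma}\label{lem:product}
We have $i(x,\cM)=i(y,\cM)$, and $\Pi(x)=\Pi(y)$ in every hyperbolic metric.
\end{lemma}
\begin{proof}
Twist the metric by a distance $s$ along every component of $\cM$, and let $T(s)$ be the resulting value of $2\cosh(\ell_z/2)$. Suppose that $a>0$. The curve $z$ is homotopic to a zigzag whose steps are the perpendicular arcs and whose edges run along $\cM$. The edges have lengths $|s+s_j|$, for constants $s_1,\dots,s_a$.

For $|s|$ large, the zigzag turns the same way at every arrival on $\cM$, and the opposite way at every departure. So the steps have weights $\cosh(d_j/2)$. By Lemma~\ref{lem:zigzag},
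$$T(s)\,T(-s)\sim e^{as}\,\Pi(z)\qquad(s\to+\infty).$$
This also holds when $a=0$. The left side is the same for $x$ and $y$.
\end{proof}

\subsection{The product along a spine}

Let $Y$ be one of the components above. A \emph{spine} of $Y$ is an embedded graph onto which $Y$ deformation retracts, made of one \emph{rail} and some \emph{edges}. The rail is a simple geodesic segment or a simple closed geodesic in the interior of $Y$. The edges are geodesic segments perpendicular to the rail at both ends.

In the universal cover $\widetilde Y\subset\H$, collapse each lift of the rail to a point. The lifted spine becomes a tree $\cT$, whose reduced paths are zigzags. Each boundary line of $\widetilde Y$ has an axis in $\cT$, and we identify its endpoints with the ends of that axis.

Given a vertex $v$ and two ends $\xi,\eta$ of $\cT$, consider the edges at $v$ that lead to $\xi$ and to $\eta$. If they are distinct, let $F_v(\xi,\eta)$ be the weight of the step between them. Otherwise set $F_v(\xi,\eta)=1$.

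Let $l$ be a lift of $z$ that meets $\widetilde Y$. If $z$ crosses $\cM$, then $l$ crosses two boundary lines of $\widetilde Y$. Call their endpoints $\xi_1,\xi_2$ and $\eta_1,\eta_2$, so that $\xi_1,\xi_2,\eta_1,\eta_2$ are in cyclic order. If $z$ lies in $Y$, let $\xi_1=\xi_2$ and $\eta_1=\eta_2$ be the two endpoints of $l$. Define
$$f(l,v)=\frac{F_v(\xi_1,\eta_1)\,F_v(\xi_2,\eta_2)}{F_v(\xi_1,\xi_2)\,F_v(\eta_1,\eta_2)}.$$

\begin{lemma}\label{lem:spine}
Suppose that the metric of $Y$ varies so that the zigzags of the spine are stretched. Then
$$\Pi_Y(z)\sim\prod_e e^{N_eD_e/2}\prod_{(l,v)}f(l,v).$$
Here $e$ runs over the edges of the spine, $D_e$ is the length of $e$, and the integer $N_e$ does not depend on the metric. The pairs $(l,v)$ are taken modulo $\pi_1(Y)$, and all but finitely many contribute $1$.
\end{lemma}
\begin{proof}
If $z$ lies in $Y$, this is the square of Lemma~\ref{lem:zigzag}(2). Otherwise consider one arc of $z$, with perpendicular length $d$. If the four ideal points are represented by vectors in $\R^2$, then
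$$\cosh^2\frac d2=\left|\frac{\det(\xi_1,\eta_1)\det(\xi_2,\eta_2)}{\det(\xi_1,\xi_2)\det(\eta_1,\eta_2)}\right|.$$
For each of the four ends choose an edge of $\cT$, on the corresponding axis, that separates it from the other three. Let $M$ be the frame at the start of that edge, pointing toward the end. By Lemma~\ref{lem:zigzag}(2), the end is represented by the image under $M$ of a vector tending to $(1,0)$.

For two such frames we have $M^{-1}M'=\pm JN$, where $N$ is the matrix of the zigzag between the two chosen edges. By Lemma~\ref{lem:zigzag}(1), the corresponding determinant is asymptotic in absolute value to the product of the weights of this zigzag. Substituting gives the formula, since $f(l,v)=1$ at every vertex outside the finite subtree between the chosen edges.
\end{proof}

\section{Study of a curve along a pants decomposition}

Throughout this section, $\cP$ is a pants decomposition of $\Sigma$.

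\subsection{Winding numbers around a simple curve}

Let $\alpha$ be a curve of $\cP$, let $\cM=\cP\setminus\alpha$, and let $Y$ be the component that contains $\alpha$. We give $Y$ a spine with rail $\alpha$.
\begin{itemize}
\item If $Y$ is a four-holed sphere, there is one edge on each side of $\alpha$: the simple perpendicular arc from $\alpha$ to itself. Set $\nu=2$.
\item If $Y$ is a one-holed torus, the only edge is the simple perpendicular arc joining the two sides of $\alpha$ in $Y\setminus\alpha$. Set $\nu=1$.
\end{itemize}

Direct $\alpha$ and fix a lift $\ta$. We also write $\alpha$ for the generator of the stabilizer of $\ta$. On each side of $\ta$, number the lifted edges consecutively by the integers, so that $\alpha$ adds $\nu$ to each label. Exactly one boundary line of $\widetilde Y$ has its two ends beyond the edges $i$ and $i+1$. Give \emph{position} $i+\frac12$ to the ideal points cut off by this line. Give position $i$ to the ideal points between those of positions $i-\frac12$ and $i+\frac12$. Positions do not depend on the metric.

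We define two multisets of integers by going through the lifts of $z$ modulo $\langle\alpha\rangle$.
\begin{itemize}
\item A lift that crosses $\ta$ has endpoints in positions $p$ on the left and $q$ on the right. It contributes $\lceil q\rceil-\lfloor p\rfloor$ and $\lfloor q\rfloor-\lceil p\rceil$ to $\cC_\alpha(z)$.
\item Any other lift has both endpoints on one side, in positions that differ by some $m\ge0$. It contributes to $\cS_\alpha(z)$ those of the two entries $\lfloor m\rfloor,\lceil m\rceil$ that are larger than $\nu$.
\end{itemize}

\begin{lemma}\label{lem:winding}
$\cC_\alpha(x)=\cC_\alpha(y)$ and $\cS_\alpha(x)=\cS_\alpha(y)$.
\end{lemma}
\begin{proof}
Give $\alpha$ length $\nu u$ and give every curve of $\cM$ length $R$. When $\nu=2$, the two feet of an edge are antipodal on $\alpha$, by symmetry. So in both cases the feet on $\ta$ lie at the points $iu$ on the left and $ju+\theta$ on the right, where the twist $\theta$ is arbitrary.

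The pentagon and hexagon formulas \cite[Chapter 2]{Bus} give the length $D$ of the edges:
$$\sinh\tfrac D2\sinh\tfrac u2=\cosh\tfrac R2\quad(\nu=2),\qquad
\cosh D\,\sinh^2\tfrac u2=\cosh\tfrac R2+\cosh^2\tfrac u2\quad(\nu=1).$$
Hence, as $R\to\infty$ with $u$ and $\theta$ fixed, the spine is stretched and $e^{D/2}\sim e^{\nu R/4}/\sinh(u/2)$.

In Lemma~\ref{lem:spine} we may take $v=\ta$ and let $l$ vary modulo $\langle\alpha\rangle$. A lift whose endpoints have the same side and position either misses $\widetilde Y$ or has $f(l,v)=1$. For the other lifts, the denominator of $f(l,v)$ is a power of $\sinh(u/2)$. If $l$ crosses $\ta$, the numerator is the product of $\cosh((nu+\theta)/2)$ over its two contributions $n$ to $\cC_\alpha(z)$. If it does not, the numerator is the product of $\sinh(nu/2)$ over the nonzero entries $n$ of the pair $\lfloor m\rfloor,\lceil m\rceil$. Therefore
$$\Pi_Y(z)\sim e^{\kappa R}\Lambda_z(u,\theta),\qquad
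\Lambda_z=\prod_{n\ge1}\Bigl(\sinh\frac{nu}2\Bigr)^{b_n}\prod_{n\in\cC_\alpha(z)}\cosh\frac{nu+\theta}2,$$
where $\kappa$ and the integers $b_n$ depend only on $z$. For $n>\nu$, the exponent $b_n$ is the multiplicity of $n$ in $\cS_\alpha(z)$.

The other factors of $\Pi(z)$ depend only on $R$. By Lemma~\ref{lem:product}, $\Lambda_x/\Lambda_y$ is constant. Comparing the complex zeros in $\theta$ gives $\cC_\alpha(x)=\cC_\alpha(y)$. The function $\sinh(nu/2)$ vanishes at $u=2\pi\sqrt{-1}/n$, and those with smaller index do not. So the exponents $b_n$ agree as well.
\end{proof}

\subsection{Switches in a pair of pants}

Let $P$ be a pair of pants of $\cP$. Label its boundary components $\alpha_1,\alpha_2,\alpha_3$ so that $\alpha_3$ is not glued to $\alpha_1$ or $\alpha_2$. Let $s_{ij}$ be the \emph{seam} between $\alpha_i$ and $\alpha_j$, that is, the simple arc perpendicular to both. The lifted seams cut $\widetilde P$ into right-angled hexagons. Let $a_P$ be the number of arcs of $z$ in $P$ with endpoints on the boundary. By Lemma~\ref{lem:product}, it is the same for $x$ and $y$.

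Two seams crossed consecutively by a lift of $z$ inside $\widetilde P$ end on a common boundary line. We say that the lift \emph{turns around} that line. A \emph{switch} is a pair of consecutive turns around different lines. It is \emph{central} if the seam between the two turns is a lift of $s_{12}$. Let $W_P(z)$ be the number of switches of $z$ in $P$, and $Z_P(z)$ the number of central ones.

In genus two there may be a second pair of pants $P'$ bounded by the same three distinct curves, which we label in the same way. If there is none, terms involving $P'$ are to be omitted.

\begin{lemma}\label{lem:central}
$Z_P(y)\lesssim Z_P(x)+Z_{P'}(x)+a_P$.
\end{lemma}
\begin{proof}
Take $\cM=\cP$. Use the spine of $P$ with rail $s_{12}$, of length $D$, and edges $\alpha_1$ and $\alpha_2$. The tree $\cT$ is dual to the lifts of $s_{13}$ and $s_{23}$, and its vertices correspond to octagons made of two hexagons. The steps have weights $1$, $\sinh(D/2)$ and $\cosh(D/2)$. The last weight occurs exactly when the octagon is crossed by a central switch. It does not occur along the axis of a boundary line.

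Let $k_P(z)$ be the exponent of $\cosh(D/2)$ in $\prod f(l,v)$. We claim that
\begin{equation}\label{eq:k}
|k_P(z)-2Z_P(z)|\le4a_P.
\end{equation}
Away from the axes of the two boundary lines crossed by $l$, the factor $f(l,v)$ is the square of the weight of the step that $l$ takes at $v$. This settles the case $a_P=0$. Otherwise, the two axes share at most one edge. On them, $f(l,v)\neq1$ only at common vertices or at the two ends of the bridge between them, so at no more than two vertices. Also, $l$ makes at most one central switch along each axis, in the octagon where it leaves that axis. This proves \eqref{eq:k}.

Now fix the lengths of the other curves of $\cP$ and set
$$\ell_{\alpha_1}=R+\epsilon_1,\qquad\ell_{\alpha_2}=R+\epsilon_2,\qquad\ell_{\alpha_3}=2R-1+\epsilon_3,\qquad\epsilon_i\in\{0,1\}.$$
If $\alpha_1$ is glued to $\alpha_2$, take $\epsilon_1=\epsilon_2$. Put $s=\epsilon_3-\epsilon_1-\epsilon_2-1\in[-3,0]$. As $R\to\infty$, the hexagon formula gives $\sinh^2(D/2)\to e^{s/2}$. By Lemma~\ref{lem:spine},
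$$\log\Pi_P(z)=\lambda+\tfrac12k_P(z)\,\varphi(s)+o(1),\qquad\varphi(s)=\log(1+e^{s/2}),$$
where $\lambda$ is an affine function of $R,\epsilon_1,\epsilon_2,\epsilon_3$.

Apply to $\log\Pi(z)$ the mixed finite difference in all the independent variables $\epsilon_i$. There are three of these, or two in the glued case. This kills $\lambda$, and it kills $\log\Pi_Y(z)$ for every pair of pants $Y$ other than $P$ and $P'$. It does not kill $\varphi(s)$, because $\varphi''$ and $\varphi'''$ are positive for $s<0$. Letting $R\to\infty$ in Lemma~\ref{lem:product}, we get
$$k_P(x)+k_{P'}(x)=k_P(y)+k_{P'}(y).$$
All four terms are non-negative and $a_{P'}=a_P$, so the lemma follows from \eqref{eq:k}.
\end{proof}

\begin{lemma}\label{lem:switches}
$W_P(z)\lesssim Z_P(z)+|\cS_{\alpha_1}(z)|+|\cS_{\alpha_2}(z)|+a_P$.
\end{lemma}
\begin{proof}
Divide the turns of $z$ in $P$ into maximal \emph{blocks} of consecutive turns around one line. The hexagons along a boundary line form a convex set, so a lift has at most one block around each line. Adjacent blocks turn around lifts of different boundary components of $P$. It therefore suffices to count blocks around lifts of $\alpha_1$ and $\alpha_2$. We treat $\alpha_1$; the other case is the same.

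Discard the first two and the last two blocks of each arc, and the blocks adjacent to a central switch. There are at most $4a_P+2Z_P(z)$ of these. Consider a remaining block, on a lift $l$, and translate it so that it turns around the fixed lift $\ta_1$. Its first and last seams are distinct lifts of $s_{13}$. They join $\ta_1$ to two lifts $g,g'$ of $\alpha_3$, whose positions differ by at least $\nu$.

If $l$ crossed one of $\ta_1$, $g$, $g'$, then by convexity the block would be among the first two or last two of its arc. So $l$ separates $\ta_1$ from $g$ and $g'$, and the positions of its endpoints differ by at least $\nu+1$. Hence $l$ contributes to $\cS_{\alpha_1}(z)$. Different blocks give different lifts modulo $\langle\alpha_1\rangle$.
\end{proof}

\section{Study of the self-intersections in a metric adapted to the curve}

\subsection{The choice of the metric}

For two distinct lifts $l,l'$ of closed geodesics, let $u(l,l')$ be the cosine of their acute or right angle if they cross, and the hyperbolic cosine of their distance otherwise. Set
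$$\mathcal R(u)=u\log\Bigl|\frac{u+1}{u-1}\Bigr|-2.$$
Then $\mathcal R\ge-2$ on $[0,1)$ and $\mathcal R>0$ on $(1,\infty)$.

\begin{theorem}[Riera \cite{Rie}]\label{thm:riera}
For curves $c,c'$, simple or not, the Weil--Petersson gradients of their lengths satisfy
$$\frac\pi2\langle\nabla\ell_c,\nabla\ell_{c'}\rangle=\delta_{cc'}\ell_c+\sum_{(l,l')}\mathcal R(u(l,l')).$$
The sum is over the $\Gamma$-orbits of ordered pairs of distinct lifts $l$ of $c$ and $l'$ of $c'$.
\end{theorem}

For a point $q$ of a hyperbolic surface, with lift $\tilde q$, let $\rho(q)$ be the number of lifts of $x$ within distance $1$ of $\tilde q$.

\begin{lemma}\label{lem:metric}
There is a hyperbolic metric $X$ on $\Sigma$ such that $\int_X\rho^2\lesssim SL(x)$.
\end{lemma}
\begin{proof}
Choose a filling curve $c\ne x$, and $\delta>0$ so small that $6\delta\, i(x,c)+6\delta^2SL(c)\le1$. The function $\ell_x+\delta\ell_c$ is proper on Teichm\"uller space \cite{Ker}. Let $X$ be a minimum, so that $\|\nabla\ell_x+\delta\nabla\ell_c\|^2=0$.

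Expand this identity by Theorem~\ref{thm:riera}, and add $3$ to the value of $\mathcal R$ for each crossing pair. Call the modified function $\mathcal R^+$. All terms are now positive. Keeping only those that involve $x$ alone, we get
$$\ell_x+\sum_{(l,l')}\mathcal R^+(u(l,l'))\le 6SL(x)+6\delta\, i(x,c)+6\delta^2SL(c)\le7SL(x).$$

On the other hand, $\int_X\rho^2=2\ell_x\sinh1+\sum_{(l,l')}\mathcal A(u(l,l'))$, where $\mathcal A$ is the area of the intersection of the $1$-neighborhoods of $l$ and $l'$. This function vanishes for $u>\cosh2$, is continuous for $u\ne1$, and is $O(\log(1/|u-1|))$ near $u=1$. Hence $\mathcal A\lesssim\mathcal R^+$.
\end{proof}

From now on we use this metric. Call a closed geodesic \emph{short} if its length is at most $1$. We recall the collar theorem \cite[Chapter 4]{Bus}. The short geodesics are simple and disjoint. Each short $\alpha$ has an embedded \emph{collar} of half-width $w_\alpha>1.4$, where $\sinh w_\alpha\sinh(\ell_\alpha/2)=1$. The collars are disjoint, and their boundary circles have length less than $3$. On the complement $X_0$ of the open collars, the injectivity radius is at least $1/2$.

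Let $\cP$ be a pants decomposition containing all the short geodesics. A pair of pants of $\cP$ is \emph{thin} if all its boundary curves are short.

Let $\varepsilon=1/10$, and let $\cN$ be a maximal $\varepsilon$-separated subset of $X_0$. For $p\in\cN$, fix a lift $\tilde p$, and let $n_z(p)$ be the number of lifts of $z$ within distance $\varepsilon$ of $\tilde p$. Set
$$M(z)=\sum_{p\in\cN}n_z(p)^2.$$
The curve $z$ has at most $M(z)$ self-intersections in $X_0$. The discs of radius $\varepsilon/2$ about the points $p\in\cN$ are embedded and disjoint, and $\rho\ge n_x(p)$ on each of them. So Lemma~\ref{lem:metric} gives
\begin{equation}\label{eq:Mx}
M(x)\lesssim SL(x).
\end{equation}

\subsection{Self-intersections in a collar}

Let $\alpha$ be short. The \emph{coordinate} of an ideal point is the location of its orthogonal projection on $\ta$, measured in units of $\ell_\alpha$. For a lift of $z$ that crosses $\ta$, let $\tau$ be the coordinate of its right endpoint minus that of its left endpoint. For any other lift, let $t>0$ be the difference between the coordinates of its endpoints. Its distance $d$ to $\ta$ satisfies $\sinh d\,\sinh(t\ell_\alpha/2)=1$, so it meets the closed lifted collar exactly when $t\ge1$.

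A \emph{pass} is a lift of $z$, modulo $\langle\alpha\rangle$, that meets the closed lifted collar. It is \emph{crossing} if it crosses $\ta$, and \emph{returning} otherwise. Let $N_\alpha(z)$ be the number of passes.

Every pass meets the boundary of the collar, at a point within $\varepsilon$ of $\cN$. Boundedly many points of $\cN$ are this close to a given collar. A disc of radius $\varepsilon$ in $\H$ meets boundedly many lifted collars, because these are disjoint and contain a unit disc tangent to any boundary point. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:N}
\sum_{\alpha\text{ short}}N_\alpha(z)^2\lesssim M(z).
\end{equation}

On each side of $\ta$, both the coordinate and the position divided by $\nu$ are monotone, and both increase by $1$ under $\alpha$. So their difference is within $1$ of a constant. Moreover, $t\le1$ implies $m\le\nu$, so only passes contribute to $\cS_\alpha(z)$. In particular,
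\begin{equation}\label{eq:SC}
|\cS_\alpha(z)|+|\cC_\alpha(z)|\le2N_\alpha(z).
\end{equation}

Let $SL_\alpha(z)$ be the number of self-intersections of $z$ in the open collar of $\alpha$. Writing $\cC=\cC_\alpha(z)$ and $\cS=\cS_\alpha(z)$, define
$$Q_\alpha(z)=\sum_{n,n'\in\cC}|n-n'|+|\cC|\sum_{n\in\cS}n+\sum_{n,n'\in\cS}\min(n,n').$$

\begin{lemma}\label{lem:collar}
$SL_\alpha(z)+N_\alpha(z)^2\asymp Q_\alpha(z)+N_\alpha(z)^2$.
\end{lemma}
\begin{proof}
Let $l,l'$ represent two passes, possibly equal. Two lines cross when their endpoints are linked. So, up to an error $O(1)$, the number of $j\in\Z$ for which $\alpha^jl'$ crosses $l$ is
\begin{itemize}
\item $|\tau-\tau'|$, if both are crossing;
\item $t'$, if $l$ is crossing and $l'$ is returning;
\item $2\min(t,t')$, if both are returning on the same side;
\item $0$, if they are returning on opposite sides.
\end{itemize}
Outside the lifted collar, a pass consists of two rays. The projection of each ray to $\ta$ has length at most $\ell_\alpha/2$, the extreme case being a ray tangent to the collar. So only $O(1)$ of these crossings lie outside the collar. Hence the sum of the listed quantities over ordered pairs of passes is $2SL_\alpha(z)+O(N_\alpha(z)^2)$.

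For any family of returning passes we have $\sum\min(t,t')=\int_0^\infty\#\{t>r\}^2\,dr$. Thus including the pairs on opposite sides multiplies this part of the sum by at most $2$.

Finally, each crossing pass contributes to $\cC$ two entries $\nu\tau+c+O(1)$, where $c$ does not depend on the pass. Each returning pass contributes to $\cS$ at most two entries $\nu t+O(1)$, and exactly two if $t>3$. So the sum above and $Q_\alpha(z)$ are comparable up to an error $O(N_\alpha(z)^2)$.
\end{proof}

\subsection{The thick part of the thin pairs of pants}

\begin{lemma}\label{lem:thin}
The sum of $n_y(p)^2$ over the points $p\in\cN$ that lie in thin pairs of pants is $\lesssim M(x)$.
\end{lemma}
\begin{proof}
Let $P$ be thin. It has area $2\pi$, so it contains boundedly many points of $\cN$. The parts of the hexagons within distance $\varepsilon$ of $X_0$ vary in a compact family, once boundary length zero is allowed. So the disc of radius $\varepsilon$ about $\tilde p$ meets boundedly many lifted hexagons, for $p\in\cN\cap P$.

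We first show that
\begin{equation}\label{eq:up}
n_y(p)\lesssim W_P(y)+a_P\qquad(p\in\cN\cap P).
\end{equation}
Let $q$ be a point of a lift $l$ of $y$ within distance $\varepsilon$ of $\tilde p$. Suppose that, without leaving $\widetilde P$, the lift crosses three seams just before $q$ and three just after $q$, all ending on the same boundary line $\ta$. Consecutive seams have feet $\ell_\alpha/2$ apart. So $q$ lies on a segment joining two perpendiculars to $\ta$ on the same side, whose feet are at distance at least $\ell_\alpha$ from the projection of $q$, in opposite directions. It follows that
$$\sinh d(q,\ta)\le\frac1{\sinh\ell_\alpha}\le\frac12\sinh w_\alpha.$$
This is impossible, since $d(q,\ta)\ge w_\alpha-\varepsilon$. Hence $l$ makes a switch, or leaves $\widetilde P$, within three hexagons of $q$. A given switch or arc endpoint of $y$ has boundedly many lifts in those hexagons as $q$ ranges over the disc. This proves \eqref{eq:up}.

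Next we show that
\begin{equation}\label{eq:down}
Z_P(x)\lesssim\sum_{p\in\cN\cap P}n_x(p).
\end{equation}
A central switch is a segment in $P$ that meets all three seams. The half-collar of $\alpha_i$ in $P$ misses the opposite seam, and the half-collars are disjoint. So the segment meets $X_0$, and passes within $\varepsilon$ of some $p\in\cN\cap P$. A lift of $x$ makes boundedly many switches in the hexagons that meet the disc about $\tilde p$. This proves \eqref{eq:down}.

Apply \eqref{eq:up}, then Lemma~\ref{lem:switches} to $y$, then Lemmas~\ref{lem:winding} and~\ref{lem:central}, and finally \eqref{eq:SC} and \eqref{eq:down}. Since $2a_P=\sum_j i(x,\alpha_j)$, we obtain
$$n_y(p)\lesssim\sum_{p'\in\cN\cap(P\cup P')}n_x(p')+\sum_{j=1}^3N_{\alpha_j}(x)\qquad(p\in\cN\cap P).$$
The right side has boundedly many terms, and each term occurs for boundedly many $p$. Squaring, summing and using \eqref{eq:N} gives the lemma.
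\end{proof}

\subsection{The rest of the thick part}

For points $p,q$ of $X$, define
$$E(p,q)=\sum_{g\in\Gamma}e^{-2d(\tilde p,g\tilde q)},\qquad
\omega_z(q)=\sum_{l\text{ lift of }z}e^{-2d(\tilde q,l)}.$$
The kernel $E$ is symmetric, and $\int_XE(p,q)\,dq$ is an absolute constant. By Schur's test, the integral operator $E$ has bounded norm on $L^2(X)$. If $p\in X_0$, the orbit of $\tilde p$ is $1$-separated, so $E(p,q)\lesssim1$ for all $q$.

Tangent vectors to Teichm\"uller space at $X$ correspond to holomorphic quadratic differentials $\phi$. We write $|\phi|$ for the pointwise hyperbolic norm.

\begin{theorem}[Wolpert \cite{Wolp}, Wolf \cite{Wolf}]\label{thm:hessian}
For every closed geodesic $z$, simple or not, the Weil--Petersson Hessian satisfies, with absolute constants,
$$\Hess\ell_z(\phi,\phi)\asymp\int_X|\phi|^2\,\omega_z.$$
\end{theorem}

For the reader's convenience we recall how this follows from Wolf's formula. Up to normalizing constants, the formula writes the Hessian as $\int_z(2-\Delta)^{-1}|\phi|^2\,ds$ plus a term between $0$ and $\int_z|\phi|^2ds$. The Green function of $2-\Delta$ on $\H$, integrated along a line $l$, is comparable to $e^{-2d(\cdot,l)}$. So the first term is $\asymp\int_X|\phi|^2\omega_z$. The second is $\lesssim\int_X|\phi|^2\omega_z$ by the mean value inequality.

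\begin{lemma}\label{lem:differential}
There is an absolute constant $c>0$ with the following property. If $X$ is any closed hyperbolic surface and $p\in X_0$ does not lie in a thin pair of pants, then there is a holomorphic quadratic differential $\phi$ with
$$|\phi|\le E(p,\cdot)\qquad\text{and}\qquad\int_{B(p,\varepsilon)}|\phi|^2\ge c.$$
\end{lemma}
\begin{proof}
Use the disc model, with coordinate $\zeta$ and $\tilde p=0$. For $j\ge0$, the differential $\frac14\zeta^jd\zeta^2$ has norm at most $e^{-2d(0,\zeta)}$. So its Poincar\'e series $\phi_j$ over $\Gamma$ satisfies $|\phi_j|\le E(p,\cdot)$.

Suppose that the lemma fails. Then there are pointed surfaces $(X_n,p_n)$ as in the statement along which $\int_{B(p_n,\varepsilon)}|\phi_j|^2\to0$ for every $j$. The orbits of $0$ are $1$-separated. After passing to a subsequence, the groups converge geometrically to a discrete torsion-free group, with quotient $X_\infty$. By the same separation, the tails of the Poincar\'e series are uniformly small on compact sets. So the series converge to those of the limit group, which must vanish identically.

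Polynomials are dense in the integrable holomorphic functions on the disc. The Poincar\'e series maps that space continuously onto the space of integrable holomorphic quadratic differentials on $X_\infty$ \cite{Kra}. Hence the latter space is zero, which happens only for the thrice-punctured sphere.

Remove from $X_\infty$ three small cusp neighborhoods that miss the base point. For large $n$, what remains embeds almost isometrically in $X_n$, as a three-holed sphere containing $p_n$ and bounded by very short essential curves. Each of these lies in the collar of a short geodesic and is homotopic to it. Since $p_n$ is outside the open collars, it lies in the thin pair of pants bounded by these geodesics. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:thick}
The sum of $n_y(p)^2$ over the points $p\in\cN$ that do not lie in thin pairs of pants is $\lesssim SL(x)$.
\end{lemma}
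\begin{proof}
For such a point $p$, take $\phi$ from Lemma~\ref{lem:differential}. On $B(p,\varepsilon)$ we have $\omega_y\ge e^{-4\varepsilon}n_y(p)$. The functions $\ell_x$ and $\ell_y$ are equal, and so are their Hessians. By Theorem~\ref{thm:hessian},
$$n_y(p)\lesssim\int_X|\phi|^2\omega_y\lesssim\int_X|\phi|^2\omega_x\lesssim\int_XE(p,q)\,\omega_x(q)\,dq=(E\omega_x)(p).$$
The function $E\omega_x$ changes by a factor of at most $e^{2\varepsilon}$ over a distance $\varepsilon$. So the sum in the statement is $\lesssim\int_X(E\omega_x)^2$.

The integral of $e^{-2d(\tilde q,\cdot)}$ over the $1$-neighborhood of a line $l$ is $\gtrsim e^{-2d(\tilde q,l)}$. Summing over the lifts of $x$ gives $\omega_x\lesssim E\rho$. Since $E$ is bounded on $L^2$, the sum is $\lesssim\int_X\rho^2$, and Lemma~\ref{lem:metric} applies.
\end{proof}

\subsection{Comparison of the self-intersection numbers}

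\begin{theorem}
If $x$ and $y$ are length equivalent, then $SL(y)\lesssim SL(x)$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:thin} and~\ref{lem:thick} and by \eqref{eq:Mx}, both $M(x)$ and $M(y)$ are $\lesssim SL(x)$. By Lemma~\ref{lem:winding}, $Q_\alpha(y)=Q_\alpha(x)$ for every short $\alpha$. Applying Lemma~\ref{lem:collar} first to $y$ and then to $x$, we get
$$SL_\alpha(y)\lesssim Q_\alpha(x)+N_\alpha(y)^2\lesssim SL_\alpha(x)+N_\alpha(x)^2+N_\alpha(y)^2.$$
Every self-intersection of $y$ lies either in $X_0$ or in an open collar. Since the collars are disjoint, \eqref{eq:N} gives
$$SL(y)\le M(y)+\sum_{\alpha\text{ short}}SL_\alpha(y)\lesssim SL(x)+M(x)+M(y)\lesssim SL(x).\qedhere$$
\end{proof}

\end{document}
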